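\documentclass[12pt]{amsart}

\usepackage{fullpage,amssymb,amsmath,amsthm,hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\kbar}{{\overline{k}}}
\newcommand{\Qbar}{{\overline{\Q}}}
\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\right)}

\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\diag}{diag}

\newtheorem*{thmI}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

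\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
For every $n \ge 7$ and every number field, we show that infinitely many of the twists of $X(n)$ attached to two-dimensional mod $n$ Galois representations violate the Hasse principle. Over $\Q$ the same is true for $n = 6$, so the principle holds for all such twists exactly when $n \le 5$. For every prime $p \ge 7$ we obtain absolutely irreducible mod $p$ representations which come from an elliptic curve over every completion of $\Q$, but from no elliptic curve over $\Q$.
\end{abstract}

\title{On the Hasse principle for twists of the modular curves $X(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $k$ be a number field and let $n \ge 3$. A \defi{symplectic module of level $n$} is a $\Gal(\kbar/k)$-module $M$, isomorphic to $(\Z/n\Z)^2$ as a group, together with an equivariant nondegenerate alternating pairing $M \times M \to \mu_n$. The basic example is the $n$-torsion of an elliptic curve with its Weil pairing. Attached to $M$ is a smooth projective curve $X_M$ over $k$, a twist of $X(n)$, whose noncuspidal points classify pairs $(E,\phi)$ with $E$ an elliptic curve and $\phi : M \to E[n]$ an isomorphism respecting the pairings. Thus $X_M$ has a point over a completion $k_v$ exactly when $M$ comes from an elliptic curve over $k_v$. We say that the \defi{Hasse principle holds in level $n$} if every such $X_M$ with points over all completions has a point over $k$. The problem considered here is to decide for which $n$ this is so.

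For $n \le 5$ the curves $X_M$ are conics, and the principle holds. In levels $3$ and $5$ they always have rational points (see~\cite{SBT}). For each prime $p \ge 7$, Calegari~\cite{Calegari} and Dieulefait~\cite{Dieulefait} used local obstructions to show that there are irreducible modules of level $p$ over $\Q$ which do not come from an elliptic curve. This leaves the question of whether local obstructions are the only ones.

Two kinds of counterexample are known, both over $\Q$. Lorenzo Garc\'ia and Vullers~\cite{LV} found twists of the Klein quartic $X(7)$ violating the Hasse principle, in families which are conjecturally infinite. Freitas and Mocanu~\cite{FM} studied the case where $M$ is $E[p]$ with a nonsquare power of the Weil pairing. They obtained counterexamples for certain CM curves $E$ and infinitely many $p$ and, assuming the Frey--Mazur conjecture, for many other curves. In their examples the Galois representation does come from an elliptic curve, and only the pairing is obstructed. To our knowledge it was not known whether the principle fails in every level $n \ge 6$, or whether it fails infinitely often in a fixed level $n \ge 7$.

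We settle the problem in every level over $\Q$, and in every level other than $6$ over an arbitrary number field.

\begin{thmI}
Let $k$ be a number field.
\begin{enumerate}
\item\label{it:main7} For every $n \ge 7$ there are infinitely many pairwise nonisomorphic curves $X_M$ of level $n$ over $k$ which violate the Hasse principle.
\item\label{it:mainirr} If $k = \Q$ and $n = p \ge 7$ is prime, the modules $M$ may be taken absolutely irreducible and such that, even disregarding the pairings, $M \not\simeq E[p]$ for every elliptic curve $E$ over $\Q$.
\item\label{it:main6} If $k = \Q$, then~\eqref{it:main7} also holds for $n = 6$.
\end{enumerate}
In particular, over $\Q$ the Hasse principle holds in level $n$ if and only if $n \le 5$.
\end{thmI}

The examples for $n \ge 7$ are twists by a cyclic group of automorphisms which has fixed points, but no rational ones. For involutions this idea is due to Clark~\cite{Clark}; see also~\cite{ClarkStankewicz,Ozman}. Clark's criterion requires the quotient curve to have finitely many rational points. In small levels our quotients have genus $1$ and may have positive rank, so we use a Mordell--Weil sieve instead, based on an argument of Stoll~\cite{Stoll}. The examples for $n = 6$ are diagonal plane cubics, Selmer's curve among them.

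We do not treat level $6$ over fields other than $\Q$. Nor does the method give examples of prime level in which the Galois action has image all of $\GL_2(\F_p)$.

\subsection*{Notation}
For a field $K$ we write $G_K$ for its absolute Galois group. If $S$ is a set of places of $k$, then $G_S$ is the Galois group of the maximal extension of $k$ unramified outside $S$. The Cartier dual of a finite $G_k$-module $A$ is denoted $A^\vee$. Curves are smooth, projective and geometrically integral, and a curve over $k$ is \defi{locally soluble} if it has a point over every completion of $k$. Suppose a group $A$ with $G_k$-action acts compatibly on $X_\kbar$, and let $\xi$ be a $1$-cocycle with values in $A$. The twist $X^\xi$ has the same geometric points as $X$, with $\sigma \in G_k$ acting by $x \mapsto \xi_\sigma(\sigma x)$. Twists of modules are defined by the same formula.

\section{The obstruction to rational points on a ramified twist}

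In this section $X$ is a curve over $k$ and $A$ is a $G_k$-module which is cyclic of order $m$ as a group. We assume that $A$ acts on $X_\kbar$ compatibly with $G_k$, and that the action is nontrivial, though not necessarily faithful. Let $X^A$ be the finite set of geometric points fixed by all of $A$.

Call a finite Galois extension $F/k$ a \defi{splitting field} if $G_F$ acts trivially on $A$, $\mu_m$ and $X^A$. If a prime $v$ splits completely in such an $F$, then a class $\xi \in \HH^1(k,A)$ restricts to a homomorphism on each decomposition group above $v$. We say $\xi$ is \defi{totally ramified at $v$} if it maps one, and hence every, inertia group above $v$ onto $A$.

The first lemma shows that ramification at such primes can be prescribed without losing local solubility.

\begin{Lemma}\label{lem:local}
Suppose $X$ is locally soluble and $X^A \ne \emptyset$, and let $F$ be a splitting field. There is a finite set $S$ of places of $k$ with the following property. For every finite set $T$ of primes which lie outside $S$ and split completely in $F$, there exists $\xi \in \HH^1(k,A)$, totally ramified at every $v \in T$, such that $X^\xi$ is locally soluble.
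\end{Lemma}

\begin{proof}
Let $g$ be the genus of $X$. Take $S$ to contain the archimedean places, the primes dividing $m$, those ramified in $F$, and those of norm at most $4g^2$. Enlarge $S$ so that $X$, with its action of $A$, extends to a smooth projective curve over the ring of $S$-integers.

The group $W = \HH^1(G_{S \cup T},A^\vee)$ is finite, and each $\eta \in W$ restricts to a homomorphism on $G_F$. If this homomorphism is nonzero, Chebotarev's theorem gives a prime $v \notin S \cup T$, split completely in $F$, with $\res_v(\eta) \ne 0$. Choose one such prime for each such $\eta$. Let $T'$ be the set of primes chosen, and put $\Sigma = S \cup T \cup T'$. We use the exact sequence of Poitou--Tate~\cite[(8.6.10)]{NSW},
\begin{equation}\label{eq:PT}
\HH^1(G_\Sigma,A) \longrightarrow \bigoplus_{v \in \Sigma} \HH^1(k_v,A) \longrightarrow \Hom\bigl(\HH^1(G_\Sigma,A^\vee),\Q/\Z\bigr)\,,
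\end{equation}
in which the second map is the sum of the local Tate pairings.

For $v \in T$ choose a homomorphism $a_v : G_{k_v} \to A$ which is surjective on inertia. This is possible because $\mu_m \subset k_v$. Suppose $\eta \in \HH^1(G_\Sigma,A^\vee)$ is trivial at every prime of $T'$. Then it is unramified there, so it lies in $W$. By the choice of $T'$ it vanishes on $G_F$, and so it is trivial at every prime of $T$. Thus the functional $\eta \mapsto \sum_{v \in T}\langle a_v,\res_v(\eta)\rangle$ vanishes on the kernel of localization at $T'$. By local duality there are $a_v \in \HH^1(k_v,A)$, for $v \in T'$, such that
\[
\sum_{v \in T \cup T'}\langle a_v,\res_v(\eta)\rangle = 0 \quad \text{for all } \eta \in \HH^1(G_\Sigma,A^\vee)\,.
\]
By~\eqref{eq:PT} there is $\xi \in \HH^1(G_\Sigma,A)$ which is trivial at $v \in S$ and restricts to $a_v$ at $v \in T \cup T'$.

It remains to find local points. For $v \in S$ the curves $X^\xi$ and $X$ are isomorphic over $k_v$. For $v \in T \cup T'$ any point of $X^A$ is fixed by both $G_{k_v}$ and $A$, so it is a $k_v$-point of $X^\xi$. For $v \notin \Sigma$ the curve $X^\xi$ has good reduction and the residue field has more than $4g^2$ elements, so the Weil bound and Hensel's lemma give a point.
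\end{proof}

To exclude global points we need the following consequence of Serre's theorem on homotheties, for which see~\cite[Lemma 3.1]{Stoll}. If $J$ is an abelian variety over a number field $F$, then there is an integer $c \ge 1$ such that
\begin{equation}\label{eq:Serre}
c\cdot\HH^1\bigl(\Gal(F(J[N])/F),J[N]\bigr) = 0 \quad \text{for all } N \ge 1\,.
\end{equation}
The next lemma and its proof are adapted from~\cite[\S3]{Stoll}.

\begin{Lemma}\label{lem:sieve}
Let $C$ be a curve of positive genus over $k$, let $F/k$ be a finite Galois extension, and let $Z \subset C(F)$ be a finite set containing no $k$-rational point. Let $S$ be a finite set of places of $k$ containing the primes of bad reduction. Then there is a finite set $\Lambda$ of primes of $F$, lying over primes outside $S$ which split completely in $F$, with the following property. For every $P \in C(k)$ there is $\lambda \in \Lambda$ such that $P$ is not congruent modulo $\lambda$ to any point of $Z$.
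\end{Lemma}

\begin{proof}
We may assume that $C(k) \ne \emptyset$, and use a $k$-point to embed $C$ in its Jacobian $J$. Set $\Gamma = J(k)$ and $\Delta = J(F)$. These groups are finitely generated, so their profinite completions satisfy $\widehat\Gamma \subset \widehat\Delta$ and $\widehat\Gamma \cap \Delta = \Gamma$.

The primes $\lambda$ allowed in the statement have density $1$ among the primes of $F$. For each of them, reduction extends to a continuous homomorphism $r_\lambda : \widehat\Delta \to J(\F_\lambda)$, and the set
\[
V_\lambda = \{ \gamma \in \widehat\Gamma : r_\lambda(\gamma - Q) \ne 0 \text{ for all } Q \in Z \}
\]
is open. By compactness it suffices to show that the sets $V_\lambda$ cover $\widehat\Gamma$.

Fix $\gamma \in \widehat\Gamma$ and put $x_Q = \gamma - Q$ for $Q \in Z$. Each $x_Q$ is nonzero, because $Q \notin \Gamma$. If $x_Q$ has finite order, then it lies in $\Delta$, and $r_\lambda(x_Q) \ne 0$ for all but finitely many $\lambda$. Let $Z'$ be the set of the remaining $Q$, and take $c$ as in~\eqref{eq:Serre}. Choose $N$ so that, for every $Q \in Z'$, the image of $x_Q$ in $\Delta/N\Delta$ has order greater than $c|Z|$. Write $F_N = F(J[N])$, and let $h_Q$ be the image of $x_Q$ under
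\[
\Delta/N\Delta \hookrightarrow \HH^1(F,J[N]) \longrightarrow \Hom(G_{F_N},J[N])\,.
\]
The kernel of the second map is killed by $c$. Hence $h_Q$ has order greater than $|Z|$, and its kernel has index greater than $|Z|$. These kernels therefore cannot cover $G_{F_N}$, and there is $\sigma \in G_{F_N}$ with $h_Q(\sigma) \ne 0$ for all $Q \in Z'$.

By Chebotarev's theorem, infinitely many allowed primes $\lambda \nmid N$ have Frobenius conjugate to $\sigma$ on the field generated by the $N$-division points of $\Delta$. For such a prime, Frobenius fixes $J[N]$ but moves the $N$-division points of $r_\lambda(x_Q)$. So $r_\lambda(x_Q) \notin NJ(\F_\lambda)$ for all $Q \in Z'$. Thus $\gamma \in V_\lambda$ for all but finitely many of these primes.
\end{proof}

\begin{Corollary}\label{cor:global}
Suppose $X/A$ has positive genus and $X^A$ contains no $k$-rational point. Let $F$ be a splitting field and let $S$ be a finite set of places. There is a finite set $T$ of primes outside $S$, all split completely in $F$, such that $X^\xi(k) = \emptyset$ whenever $\xi \in \HH^1(k,A)$ is totally ramified at every $v \in T$.
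\end{Corollary}

\begin{proof}
Let $\pi : X \to C = X/A$ be the quotient map and set $Z = \pi(X^A)$. A point of $X^A$ is the only point in its fiber, so $Z$ contains no $k$-rational point. Enlarge $S$ so that $\pi$ and the action of $A$ extend to smooth projective models over the $S$-integers, and so that the fixed scheme of $A$ on the model of $X$ is finite and flat. Let $\Lambda$ be given by Lemma~\ref{lem:sieve}, and let $T$ be the set of primes below it.

Suppose $\xi$ is totally ramified at every $v \in T$ and $x \in X^\xi(k)$. Then $\xi_\sigma(\sigma x) = x$ for all $\sigma \in G_k$, so $P = \pi(x)$ lies in $C(k)$. Take any $\lambda \in \Lambda$ and extend it to a place of $\kbar$. For $\sigma$ in the inertia group of this place, $x$ and $\sigma x$ have the same reduction, while $\xi_\sigma$ ranges over all of $A$. So the reduction of $x$ is fixed by $A$, and is therefore the reduction of a point of $X^A$. Thus $P$ is congruent to a point of $Z$ modulo each $\lambda \in \Lambda$, contrary to the choice of $\Lambda$.
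\end{proof}

\begin{Theorem}\label{thm:twist}
Assume all of the following:
\begin{enumerate}
\item $X$ is locally soluble and $X^A \ne \emptyset$;
\item\label{it:nofixed} $X^A$ contains no $k$-rational point; and
\item\label{it:genus} $X/A$ has positive genus.
\end{enumerate}
Then infinitely many pairwise nonisomorphic twists $X^\xi$, with $\xi \in \HH^1(k,A)$, violate the Hasse principle. If $X'$ is a second curve with a nontrivial action of $A$ satisfying~\eqref{it:nofixed} and~\eqref{it:genus}, one may require in addition that $(X')^\xi(k) = \emptyset$.
\end{Theorem}

\begin{proof}
Let $F$ be a splitting field for $X$, and also for $X'$ if it is given. Take $S$ as in Lemma~\ref{lem:local}. Let $T$ be a nonempty finite set of primes outside $S$, split completely in $F$, which contains the sets given by Corollary~\ref{cor:global} for $X$ and $X'$. Lemma~\ref{lem:local} then gives a class $\xi$ such that $X^\xi$ is locally soluble and neither twist has a $k$-point.

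The map $X \to X/A$ is ramified, so $X$ has genus at least $2$. Hence $\Isom(X,Y)$ is a finite \'etale $k$-scheme for every twist $Y$ of $X$. For $Y = X^\xi$ it has a geometric point, the identity, which $\sigma \in G_k$ sends to the automorphism induced by $\xi_\sigma$. So $\Isom(X,X^\xi)$ is ramified at the primes of $T$. Given finitely many twists $Y$, we may add to $S$ all primes at which one of the schemes $\Isom(X,Y)$ ramifies. The resulting $X^\xi$ is then isomorphic to none of them.
\end{proof}

\section{Symplectic modules and automorphisms of $X(n)$}

We recall some standard facts. See~\cite{DR} for the moduli interpretation, and~\cite[Chapter 3]{DS} for the genus formulas. The group $\SL(M)$ acts on $X_M$ by $g(E,\phi) = (E,\phi \circ g^{-1})$, and $\SL(M)/\{\pm 1\}$ acts faithfully. For a cocycle $\xi$ with values in $\SL(M)$ we have
\begin{equation}\label{eq:twist}
(X_M)^\xi \simeq X_{M^\xi}\,.
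\end{equation}
The cusps of $X_M$ correspond, equivariantly for $G_k$ and $\SL(M)$, to the surjections $M \to \Z/n\Z$ taken up to sign~\cite[VI.5]{DR}.

A basis of $M$ and a suitable embedding $\kbar \subset \C$ identify $X_M(\C)$ with the Riemann surface $X(n)$, carrying its usual action of $\SL_2(\Z/n\Z)$. Its genus is $1$ for $n = 6$ and at least $3$ for $n \ge 7$. Any conjugate of the reduction of an elliptic or parabolic element of $\SL_2(\Z)$ has a fixed point. The stabilizer of a point in $\SL_2(\Z/n\Z)/\{\pm 1\}$ is cyclic. Its order is $n$ at a cusp, $2$ above $j = 1728$, $3$ above $j = 0$, and $1$ elsewhere. For $d \mid n$ we put
\[
\iota = \mat{0}{-1}{1}{0} \quad\text{and}\quad U_d = \left\{ \mat{1}{h}{0}{1} : dh = 0 \right\} \subset \SL_2(\Z/n\Z)\,.
\]

\begin{Lemma}\label{lem:geom}
Let $p$ be an odd prime.
\begin{enumerate}
\item\label{it:conj} If $m \in \{3,4\}$ and $p \nmid m$, the elements of order $m$ in $\SL_2(\F_p)$ are all conjugate. In particular, each has a fixed point on $X(p)$.
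\item\label{it:order3} If $p \ge 7$ and $a \in \SL_2(\F_p)$ has order $3$, then $X(p)/\langle a \rangle$ has positive genus.
\item\label{it:order2} If $n \ge 7$, then $X(n)/\langle \iota \rangle$ has positive genus.
\item\label{it:unip} The curve $X(n)/U_d$ dominates both $X_1(n)$ and $X_0(n^2/d)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Elements of order $m$ have the same separable characteristic polynomial, so they are conjugate in $\GL_2(\F_p)$. The centralizer of such an element $a$ is $\F_p[a]^\times$, on which the determinant is surjective. This gives~\eqref{it:conj}, and shows that the centralizer in $\SL_2(\F_p)$ has order $p \pm 1$.

For~\eqref{it:order3}, a fixed point of $a$ is a pair $(E,\phi)$ with $j(E) = 0$ such that $\phi a \phi^{-1}$ is induced by one of the two automorphisms of $E$ of order $3$. There are $2(p \pm 1)$ such $\phi$, and $\Aut(E)$ permutes them freely. So there are at most $(p+1)/3$ fixed points. If the quotient had genus $0$, the Riemann--Hurwitz formula would give $g + 2$ fixed points, where $g = 1 + (p^2-1)(p-6)/24$ is the genus of $X(p)$. But $g + 2 > (p+1)/3$ for $p \ge 7$.

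If the quotient in~\eqref{it:order2} had genus $0$, then $\iota$ would induce the hyperelliptic involution, which is central. This is impossible, since $\iota$ conjugates $\mat{1}{1}{0}{1}$ to $\mat{1}{0}{-1}{1}$.

Finally, the preimage of $U_d$ in $\SL_2(\Z)$ is contained in $\Gamma_1(n)$ and in $\Gamma_0(n) \cap \Gamma^0(n/d)$. The latter group is conjugate to $\Gamma_0(n^2/d)$ by $\diag(n/d,1)$, which proves~\eqref{it:unip}.
\end{proof}

Over a large number field the fixed points of a given subgroup may well be rational. The second case of the next proposition removes them by a preliminary twist.

\begin{Proposition}\label{prop:criterion}
Let $M$ be a symplectic module of level $n$ with $X_M$ locally soluble. Let $A \subset \SL(M)$ be a $G_k$-stable cyclic subgroup, not contained in $\{\pm 1\}$, such that $A$ has a fixed point and $X_M/A$ has positive genus. Assume one of the following:
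\begin{enumerate}
\item\label{it:one} $A$ fixes no point of $X_M(k)$; or
\item\label{it:two} there is a $G_k$-stable cyclic subgroup $B \subset \SL(M)$ which normalizes $A$ and has a fixed point, but has none in common with $A$.
\end{enumerate}
Then infinitely many pairwise nonisomorphic curves $X_{M'}$ of level $n$ over $k$ violate the Hasse principle.
\end{Proposition}

\begin{proof}
In case~\eqref{it:one}, combine Theorem~\ref{thm:twist} with~\eqref{eq:twist}. In case~\eqref{it:two}, apply Lemma~\ref{lem:local} to $B$, using a splitting field over which the fixed points of $A$ are also defined, and a set $T = \{v\}$. We obtain a cocycle $\xi$ with values in $B$, totally ramified at $v$, such that $X_{M^\xi}$ is locally soluble. Since $B$ normalizes $A$, the subgroup $A$ is still $G_k$-stable in $\SL(M^\xi)$. Suppose a fixed point $z$ of $A$ were $k$-rational on $X_{M^\xi}$. For $\sigma$ in an inertia group above $v$ we have $\sigma z = z$, and hence $\xi_\sigma z = z$. Then $z$ would be fixed by $B$, contrary to assumption. So case~\eqref{it:one} applies to $M^\xi$.
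\end{proof}

\section{The examples for $n \ge 7$}

Let $\chi : G_k \to (\Z/n\Z)^\times$ be the cyclotomic character, and let $M_0 = \Z/n\Z \times \mu_n$ with its natural pairing. We choose a basis in which $G_k$ acts through $\diag(1,\chi)$. A cusp of $X_{M_0}$ is then a primitive row vector $\pm(a,b)$, and $\sigma \in G_k$ sends it to $\pm(a,b\chi(\sigma)^{-1})$. The cusp $\pm(1,0)$ is rational, so $X_{M_0}$ is locally soluble. We will use that $X_1(n)$ has positive genus for $n = 11$ and $n \ge 13$, and that $X_0(N)$ has positive genus for $N = 20$ and $N > 25$.

\begin{Proposition}
For every number field $k$ and every $n \ge 7$, some symplectic module of level $n$ satisfies the hypotheses of Proposition~\ref{prop:criterion}. In particular, part~\eqref{it:main7} of the theorem holds.
\end{Proposition}

\begin{proof}
We distinguish four cases. In the first three we take $M = M_0$.

\emph{Case 1: $p^2 \mid n$ for some prime $p$.} Let $A = U_p$ and let $B$ be its transpose. Both groups are $G_k$-stable, and each fixes a cusp. They commute because $(n/p)^2 \equiv 0 \bmod n$. Modulo $\pm 1$ they generate a group isomorphic to $(\Z/p\Z)^2$, so they have no common fixed point. Moreover $n^2/p = 32$ if $n = 8$, and $n^2/p \ge n^{3/2} \ge 27$ otherwise. So $X_M/A$ has positive genus by Lemma~\ref{lem:geom}\eqref{it:unip}, and case~\eqref{it:two} of Proposition~\ref{prop:criterion} applies.

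\emph{Case 2: $n \ge 10$ is squarefree and $\chi(G_k) \not\subset \{\pm 1\}$.} Let $d = 5$ if $n = 10$, and let $d = n$ otherwise. In either case $\chi \bmod d$ takes a value other than $\pm 1$. Set $A = U_d$. The quotient $X_M/A$ dominates $X_0(20)$ or $X_1(n)$ respectively, so it has positive genus.

Since $d > 3$, all fixed points of $A$ are cusps. With $h = n/d$, the cusp $\pm(a,b)$ is fixed if and only if $(a,b+ah) = \pm(a,b)$. The minus sign would give $4(a,b) = 0$, which is impossible for a primitive vector. So the fixed cusps are those with $d \mid a$, and for these $b$ is a unit modulo $d$. If such a cusp were rational, we would have $\chi \equiv \pm 1 \bmod d$. Hence case~\eqref{it:one} of Proposition~\ref{prop:criterion} applies.

\emph{Case 3: $n \ge 10$ is squarefree and $\chi(G_k) \subset \{\pm 1\}$.} Now every subgroup normalized by $\tau = \diag(1,-1)$ is $G_k$-stable. This includes $\langle \iota \rangle$, as $\tau\iota\tau = \iota^{-1}$. In the first four subcases below we take $A = \langle \iota \rangle$ and $B = \langle b \rangle$.
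\begin{itemize}
\item[(a)] If $n$ is even, take $b \equiv \iota \bmod 2$ and $b \equiv 1 \bmod n/2$. It commutes with $\iota$ and $\tau$, and is conjugate to $\mat{1}{n/2}{0}{1}$.
\item[(b)] If $n$ is odd and composite, choose a prime $p \mid n$, and take $b \equiv -\iota \bmod p$ and $b \equiv \iota \bmod n/p$. It commutes with $\iota$, is inverted by $\tau$, and is conjugate to $\iota$ by Lemma~\ref{lem:geom}\eqref{it:conj}.
\item[(c)] If $n = p \equiv 1 \bmod 4$ is prime, take $b$ diagonal of order $4$. It inverts $\iota$ and commutes with $\tau$.
\item[(d)] If $n = p \equiv 11 \bmod 12$ is prime, take $b$ of order $3$ in the field $\F_p[\iota]$. It has determinant $b^{p+1} = 1$, commutes with $\iota$, and is inverted by $\tau$.
\item[(e)] If $n = p \equiv 7 \bmod 12$ is prime, take instead for $A$ the diagonal subgroup of order $3$, and $B = \langle \iota \rangle$.
\end{itemize}
In each subcase $B$ normalizes $A$. Lemma~\ref{lem:geom} and the descriptions above show that both groups have fixed points and that $X_M/A$ has positive genus. In (a)--(c) the two groups induce distinct involutions, which cannot lie in one cyclic stabilizer. In (d) and (e) they induce automorphisms of orders $2$ and $3$, and no stabilizer has order divisible by $6$. So there is no common fixed point, and case~\eqref{it:two} of Proposition~\ref{prop:criterion} applies.

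\emph{Case 4: $n = 7$.} Let $A \subset \SL(M_0)$ be the diagonal subgroup of order $3$. It is $G_k$-stable, it has a fixed point, and the quotient has positive genus. If no fixed point is $k$-rational, we are done. Otherwise let $M$ be the twist of $M_0$ by the homomorphism $\diag(\chi^2,\chi^{-2}) : G_k \to A$. A rational fixed point of $A$ remains rational on the twist, so $X_M$ is locally soluble. The action of $G_k$ on $M$ is through
\[
\diag(\chi^2,\chi^{-1}) = \chi^2\cdot\diag(1,\chi^{-3})\,,
\]
and $\chi^3 = \pm 1$. Thus subgroups normalized by $\tau$ are $G_k$-stable in $\SL(M)$, and the argument of subcase (e) applies to $M$.
\end{proof}

\section{The irreducible examples}

In this section $k = \Q$ and $p \ge 7$ is prime. We replace $M_0$ by the $p$-torsion of a CM elliptic curve.

\begin{Lemma}\label{lem:choice}
There are a field $K \in \{\Q(\sqrt{-1}),\Q(\sqrt{-2})\}$ and an integer $m \in \{3,4\}$ such that $K \ne \Q(\mu_m)$ and the group of elements of norm $1$ in $\mathcal{O}_K/p\mathcal{O}_K$ has a cyclic subgroup of order $m$.
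\end{Lemma}

\begin{proof}
This group is cyclic, of order $p-1$ if $p$ splits in $K$ and of order $p+1$ if $p$ is inert. If $p \equiv \pm 1 \bmod 12$, take $K = \Q(\sqrt{-1})$ and $m = 3$. If $p \equiv \pm 5 \bmod 12$, then one of $p-1$ and $p+1$ is divisible by $3$ and the other by $4$. So we may take $K = \Q(\sqrt{-2})$.
\end{proof}

\begin{Proposition}
There are infinitely many pairwise nonisomorphic curves $X_M$ of level $p$ over $\Q$ which violate the Hasse principle, and for which the Galois module $M$ is absolutely irreducible and is not the $p$-torsion of any elliptic curve over $\Q$. In other words, part~\eqref{it:mainirr} of the theorem holds.
\end{Proposition}

\begin{proof}
Take $K$ and $m$ as in Lemma~\ref{lem:choice}. Since $K$ has class number $1$, there is an elliptic curve $E$ over $\Q$ with complex multiplication by $\mathcal{O}_K$. Let $M = E[p]$ with the Weil pairing $e$. Let $M'$ be the same Galois module with the pairing $e^r$, where $r$ is a nonsquare modulo $p$. The curve $X_M$ has the rational point $(E,\mathrm{id})$.

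The module $M$ is free of rank $1$ over $R = \mathcal{O}_K/p\mathcal{O}_K$, and the determinant of an element of $R$ is its norm. So the lemma gives a cyclic group $A \subset R^\times \cap \SL(M)$ of order $m$. It is $G_\Q$-stable: $G_K$ acts trivially on it, and the other elements of $G_\Q$ act by inversion. By Lemma~\ref{lem:geom}, $A$ has fixed points on $X_M$ and on $X_{M'}$, and both quotients have positive genus.

We claim that none of these fixed points is rational. Cusps have stabilizers of order $p$, so a rational fixed point would be a pair $(E',\phi)$ defined over $\Q$. Each $\phi a\phi^{-1}$, with $a \in A$, would be induced by a unique automorphism of $E'_\Qbar$. Letting these automorphisms act on the tangent space at the origin would give an isomorphism of Galois modules $A \simeq \mu_m$. This is impossible because $K \ne \Q(\mu_m)$.

Theorem~\ref{thm:twist} now gives infinitely many pairwise nonisomorphic locally soluble curves $X_{M^\xi}$ such that neither $X_{M^\xi}$ nor $X_{(M')^\xi}$ has a rational point. Suppose $M^\xi \simeq E'[p]$ as Galois modules, for some $E'$ over $\Q$. After multiplying the isomorphism by a scalar, it carries $e$ or $e^r$ to the Weil pairing. This would give a rational point on one of the two curves, so there is no such $E'$.

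It remains to check irreducibility. The group $G_K$ acts on $M^\xi$ through $R^\times$, with determinant $\chi$. Since $p$ is unramified in $K$, we have $\chi(G_K) = \F_p^\times$. Scalars have square determinant, so some element of $G_K$ acts as a nonscalar element of $R$. The only lines in $M^\xi \otimes \overline{\F}_p$ which it preserves are the two eigenlines of $R$. These are interchanged by every element of $G_\Q \setminus G_K$, so $M^\xi$ is absolutely irreducible.
\end{proof}

\section{The examples for $n = 6$}

Theorem~\ref{thm:twist} does not apply to curves of genus $1$. Instead we show that some classical counterexamples are of the form $X_M$. The first step is valid in every level.

\begin{Lemma}\label{lem:lift}
Let $M$ be a symplectic module over $k$, and let $\eta$ be a cocycle with values in $\SL(M)/\{\pm 1\}$. If $(X_M)^\eta$ is locally soluble, then it is isomorphic to $X_{M'}$ for some symplectic module $M'$ of the same level.
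\end{Lemma}

\begin{proof}
By~\eqref{eq:twist} it suffices to lift $\eta$ to a cocycle with values in $\SL(M)$. The obstruction lies in $\HH^2(k,\{\pm 1\}) = \Br(k)[2]$, so it is enough to find a lift over each $k_v$. Being smooth, the twist has infinitely many $k_v$-points. Choose a noncuspidal one, $(E,\phi)$, with $j(E) \ne 0, 1728$. Since $j(E) \in k_v$, we may take $E$ to be defined over $k_v$. As $\Aut(E) = \{\pm 1\}$, the rationality of the point says that $\phi^{-1} \circ \sigma(\phi)$ maps to $\eta_\sigma$ for all $\sigma \in G_{k_v}$. The cocycle $\sigma \mapsto \phi^{-1} \circ \sigma(\phi)$ is the required lift.
\end{proof}

\begin{Proposition}\label{prop:cubic}
Every locally soluble cubic $D : ax^3 + by^3 + cz^3 = 0$, with $a,b,c \in k^\times$, is isomorphic to $X_M$ for some symplectic module $M$ of level $6$.
\end{Proposition}

\begin{proof}
Let $X = X_{M_0}$ in level $6$, and let $G = \SL(M_0)/\{\pm 1\}$. We regard $X$ as an elliptic curve whose origin $O$ is a rational cusp. The stabilizer of $O$ in $G$ has order $6$. So $X$ has $j$-invariant $0$, and this stabilizer is all of $\Aut(X_\kbar,O)$. Let $\omega$ be an element of order $3$ in it.

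The subgroup of order $3$ in the factor $\SL_2(\F_2)$ of $\SL_2(\Z/6\Z)$ is generated by a commutator, so it acts on $X$ by translations. It is normal in $G$, so the corresponding group of points is stable under $\omega$, and hence equals $\ker(1-\omega)$. Therefore $G$ contains
\[
H = \ker(1-\omega) \rtimes \Aut(X_\kbar,O)\,.
\]

Let $\Phi$ be the curve $x^3 + y^3 + z^3 = 0$ with origin $(1:-1:0)$, and let $\zeta$ be a primitive cube root of unity. The diagonal automorphisms of $\Phi$ are generated by
\[
s : (x:y:z) \mapsto (x:y:\zeta z) \quad\text{and}\quad t : (x:y:z) \mapsto (\zeta x:\zeta^2 y:z)\,.
\]
The first has order $3$ and fixes the origin. The second has no fixed point on $\Phi$ and commutes with $s$, so it is translation by a point of $\ker(1-s)$. Choose an isomorphism of elliptic curves $\theta : \Phi_\kbar \to X_\kbar$. It carries all diagonal automorphisms into $H$.

Scaling the coordinates by cube roots of $a$, $b$ and $c$ gives an isomorphism $\psi : D_\kbar \to \Phi_\kbar$, and each $\psi \circ \sigma(\psi)^{-1}$ is diagonal. So $D$ is the twist of $X$ by the cocycle
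\[
\eta_\sigma = \bigl(\theta \circ \psi \circ \sigma(\psi)^{-1} \circ \theta^{-1}\bigr) \circ \bigl(\theta \circ \sigma(\theta)^{-1}\bigr)\,.
\]
Both factors lie in $H \subset G$, and Lemma~\ref{lem:lift} completes the proof.
\end{proof}

\begin{Corollary}
The curve $3x^3 + 4y^3 + 5z^3 = 0$ is a counterexample to the Hasse principle in level $6$ over $\Q$, and there are infinitely many others. Thus part~\eqref{it:main6} of the theorem holds.
\end{Corollary}

\begin{proof}
Selmer~\cite{Selmer} showed that this curve violates the Hasse principle. Cassels~\cite{Cassels} showed that, as $d$ varies, diagonal cubics represent arbitrarily many distinct nonzero elements of the Tate--Shafarevich group of $x^3 + y^3 + dz^3 = 0$. An elliptic curve over $\Q$ has only two automorphisms defined over $\Q$, so a given genus $1$ curve represents at most two such elements. Hence infinitely many pairwise nonisomorphic diagonal cubics violate the Hasse principle, and Proposition~\ref{prop:cubic} applies to each of them.
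\end{proof}

\end{document}
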